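\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}

\title{Hausdorff moment sequences from iteration of real analytic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berg and Dur\'an found that an orbit of one particular algebraic function is an
infinitely divisible Hausdorff moment sequence. We prove that, after a M\"obius
transformation, the same holds for every real analytic function and all orbits
which start near a fixed point with multiplier in $]0,1]$ and decrease to it.
For rational and entire functions the admissible transformations are described
by a threshold, which we locate in terms of the singular values with a constant
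independent of the function. The main tool is a converse of Pringsheim's theorem
for typically real functions. In the example of Berg and Dur\'an the Mellin
transform is also a Stieltjes transform, and this property is rigid: at a
parabolic point of multiplicity two or three it holds in some coordinate if and
only if the inverse function is conjugate to a Pick function.
\end{abstract}

2020 {\it Mathematics Subject Classification}:
primary 44A60; secondary 30D05, 37F10.

Keywords: Hausdorff moment sequence, infinite divisibility, iteration, Pick function

\section{Introduction and main results}

A sequence $(m_n)_{n\ge0}$ is a Hausdorff moment sequence if
$m_n=\int_0^1t^n\,d\mu(t)$ for a positive measure $\mu$. By \cite{ha} this
amounts to the inequalities $(-1)^k\Delta^km_n\ge0$ for all $k,n$. The sequence
is {\it infinitely divisible} if all the powers $(m_n^\alpha)_n$, $\alpha>0$,
are Hausdorff moment sequences.

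Berg and Dur\'an showed in \cite{bd1} that $T((a_n))_n=1/(a_0+\cdots+a_n)$
preserves Hausdorff moment sequences, and in \cite{bd2} they studied the fixed
point of $T$. It is the orbit of $1$ under
\begin{equation}\label{eq:BD}
\Phi(x)=\frac{\sqrt{1+4x^2}-1}{2x}=x-x^3+\cdots,\qquad
\Phi^{-1}(x)=\frac{x}{1-x^2}.
\end{equation}
They proved that this orbit is infinitely divisible, and that the Mellin
transform of its measure is a Stieltjes transform. The later papers
\cite{bd3},\cite{bb},\cite{bp} deal with the same transformation $T$.

A non-linear recursion has no evident reason to respect Hausdorff's
inequalities. The closest general result known to us comes from the spectral
theory of branching processes. Karlin and McGregor \cite{km} represented orbits
as Laplace transforms of positive measures under the condition that the Taylor
coefficients of $\Phi^{-1}$ are non-negative; see also Ogura \cite{og}. A
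related monotonicity property of the Abel function of $e^x-1$ was found by
Szekeres \cite{sz}. For general parabolic germs \'Ecalle's theory gives Laplace
representations without information about signs, cf.\ \cite{ds}.

Our aim is to find out which orbits are moment sequences. We consider an
arbitrary function $\Phi$, real analytic near $0$, such that
\begin{equation}\label{eq:Phi}
\Phi(0)=0,\qquad q=\Phi'(0)\in\,]0,1],\qquad \Phi(x)<x\ \text{ for small }x>0.
\end{equation}
The $n$'th iterate is denoted $\Phi^{\circ n}$. The first result is that no
further condition is needed.

\begin{thm}\label{thm:a}
Let $\Phi$ satisfy (\ref{eq:Phi}). There exists $a_0>0$ such that
\begin{equation}\label{eq:m}
m_n=\frac{x_n}{1-x_n/a},\qquad x_n=\Phi^{\circ n}(x_0),\quad n\ge0,
\end{equation}
is an infinitely divisible Hausdorff moment sequence whenever $0<x_0<a\le a_0$.
\end{thm}

The case $q=0$ has to be excluded, since $m_{n+1}/m_n$ tends to $q$ and this
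quotient increases for a positive moment sequence. Nor can the M\"obius
transformation be omitted, see Proposition \ref{thm:cubic}.

To say how large $a$ may be, we measure its position in units of time. Let $A$
be the classical solution of Abel's equation $A(\Phi(x))=A(x)+1$, cf.\
\cite[\S\S 8, 10]{mi}. For $q<1$ it is $A=\log K/\log q$, where
$K=\lim q^{-n}\Phi^{\circ n}$ is the Koenigs function. For $q=1$ it is the Fatou
coordinate, chosen real for small $x>0$. The inverse function $F=A^{-1}$ is
bounded and holomorphic in a right half-plane, and
\begin{equation}\label{eq:F}
F(s+1)=\Phi(F(s)).
\end{equation}

Suppose now that $\Phi$ is rational or entire, and not a M\"obius
transformation. Let $B$ be the component of the Fatou set containing the small
positive numbers. Then $A$ (for $q=1$) or $K$ (for $q<1$) is holomorphic in $B$.
The {\it singular values} of $\Phi$ are its critical and asymptotic values and
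their limit points. We put
\begin{align*}
H&=\sup\{|\Im A(v)| : v\in B\text{ is a singular value of }\Phi\},\\
b&=\inf\{c\in\R : F\text{ is meromorphic in }\Re s>c\}.
\end{align*}
For $q<1$ we read $|\Im A(v)|$ as $|\arg K(v)|/|\log q|$, with the principal
argument and $\arg0=0$. For rational $\Phi$ it is classical that $b$ is the
value of $\Re A$ at one of the critical points in $B$.

Let $]b_0,\infty[$ be the largest interval along which $F$ can be continued
meromorphically, so that $b_0\le b$. We consider (\ref{eq:m}) for
\begin{equation}\label{eq:tau}
a=F(\tau),\qquad x_0=F(s),\qquad b_0<\tau<s.
\end{equation}
Written as $1/m_n=1/x_n-1/a$, it makes sense also if $a$ or $x_n$ is infinite.

\begin{thm}\label{thm:b}
Let $\Phi$ be as above. There is a number $\tau_0$ with
$$
b\le\tau_0\le b+10H
$$
such that the sequence given by (\ref{eq:m}) and (\ref{eq:tau}) is a Hausdorff
moment sequence if $\tau>\tau_0$, and is not if $\tau<\tau_0$. It is infinitely
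divisible if $\tau>b+10H$.
\end{thm}

The constant $10$ depends neither on the degree of $\Phi$ nor on the multiplier
or the multiplicity of the fixed point. The threshold is determined exactly when
$H=0$. For $H>0$ we have not determined its position in the interval.

For the remaining results we need some notions from \cite{ssv}. A {\it Pick
function} is a holomorphic mapping of the upper half-plane $\C_+$ into its
closure, extended by reflection. It is a {\it complete Bernstein function} if it
is holomorphic and non-negative on $]0,\infty[$. The reciprocals of the non-zero
complete Bernstein functions are the non-zero {\it Stieltjes transforms}
$c+\int_0^\infty d\nu(y)/(z+y)$, where $c\ge0$, $\nu\ge0$. We say that $(m_n)_n$
is of {\it Stieltjes type} if
\begin{equation}\label{eq:St}
m_n=\int_0^\infty\frac{d\nu(y)}{n+y}=\int_0^1t^n\,\mathcal D(t)\,dt,\qquad
\mathcal D(t)=\int_0^\infty t^{y-1}\,d\nu(y),
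\end{equation}
for a positive measure $\nu$ on $]0,\infty[$. Such sequences are infinitely
divisible, and the fixed point of $T$ is one of them.

\begin{cor}\label{thm:real}
Let $\Phi$ be as in Theorem \ref{thm:b} with $q=1$, and let all singular values
in $B$ be real. If $\Phi'(x)>0$ and $\Phi(x)<x$ on $]0,x_0]$, then the orbit
$(\Phi^{\circ n}(x_0))_n$ is itself of Stieltjes type.
\end{cor}

For instance, the iterated sines $x,\sin x,\sin\sin x,\ldots$ form an infinitely
divisible Hausdorff moment sequence for $0<x<\pi/2$.

The reciprocals of the fixed point of $T$ form a backward orbit of the Pick
function $z-1/z$. Other Pick functions behave in the same way.

\begin{thm}\label{thm:c}
Let $0\le\lambda_0<\lambda_1<\cdots\to\infty$ satisfy
$\lambda_n=\psi(\lambda_{n+1})$, where $\psi$ is real analytic on
$[\lambda_1,\infty[$ and $\psi'(x)\to1$ for $x\to\infty$.
\begin{enumerate}
\item[(i)] If $\psi$ extends to a Pick function, then
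\begin{equation}\label{eq:lim}
f(z)=\lim_{N\to\infty}\psi^{\circ N}\bigl(\lambda_N+z(\lambda_{N+1}-\lambda_N)\bigr)
\end{equation}
is a complete Bernstein function with $f(n)=\lambda_n$ and $f(z)=\psi(f(z+1))$.
The sequence $(1/\lambda_{n+1})_n$ is of Stieltjes type with an increasing
density.
\item[(ii)] Conversely, if $\psi$ is rational and $(1/\lambda_{n+1})_n$ is of
Stieltjes type, then $\psi$ is a Pick function.
\end{enumerate}
\end{thm}

There is also a converse for functions which are only defined near $0$. By a
{\it coordinate} we mean a real analytic germ $\chi$ with $\chi(0)=0$ and
$\chi'(0)>0$.

\begin{thm}\label{thm:d}
Let $\Phi(x)=x-cx^{p+1}+\cdots$ be real analytic, with $c>0$ and $p=1$ or $p=2$.
The following are equivalent.
\begin{enumerate}
\item[(i)] There is a coordinate $\chi$ such that $(|\chi(x_n)|)_n$ is of
Stieltjes type for one positive orbit $(x_n)_n$ tending to $0$ and, if $p=2$,
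also for one negative orbit tending to $0$.
\item[(ii)] There is a coordinate $\chi$ such that
$\chi\circ\Phi^{-1}\circ\chi^{-1}$ extends to a Pick function.
\end{enumerate}
\end{thm}

Of the two properties found for (\ref{eq:BD}), infinite divisibility is thus
universal, whereas the Stieltjes property characterizes Pick functions.

Section 2 contains the inequality on which Theorems \ref{thm:a} and \ref{thm:b}
rest. These theorems and Corollary \ref{thm:real} are proved in Section 3, and
Theorems \ref{thm:c} and \ref{thm:d} in Section 4. Examples are given in
Section 5.

\section{A coefficient inequality leading to infinite divisibility}

A meromorphic function in a domain symmetric about $\R$ will be called {\it
typically real} if it commutes with complex conjugation and maps the points of
the domain in $\C_+$ into $\C_+$. Its zeros and poles are real and simple, and
it is strictly increasing between the poles.

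By Pringsheim's theorem a power series with non-negative coefficients has a
singularity of least modulus on the positive axis. For typically real functions
there is a converse. It is enough that a positive pole precedes the other
singularities by a fixed multiple of their angular spread. For
$0\le\theta\le\pi$ let
$$
\Omega_\theta=\C\setminus\{z : |z|\ge1,\ |\arg z|\le\theta\}.
$$

\begin{thm}\label{thm:key}
Let $P$ be typically real in $\Omega_\theta$. Assume that $0$ is its only zero
and $\rho\in\,]0,1[$ its only pole, and write
$$
\frac{zP'(z)}{P(z)}=\sum_{k=0}^\infty\gamma_kz^k,\qquad |z|<\rho.
$$
If $\rho\le e^{-10\theta}$, then $\gamma_k\ge0$ for all $k$.
\end{thm}

\begin{proof}
We have $\gamma_0=1$, so let $k\ge1$. If $\theta=0$ we replace it by a small
positive number. On the real axis $P$ is positive in $]0,\rho[$, and it is
negative to the left of $0$ and in $]\rho,1[$.

\medskip
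{\it The case $k\theta>1/2$.} The function $z/(\rho-z)$ is typically real with
the same zero and pole as $P$, so the quotient of the two functions omits
$]-\infty,0]$. Hence $L(z)=\log(P(z)(\rho-z)/z)$ is holomorphic in
$\Omega_\theta$ with $|\Im L|<\pi$, and
\begin{equation}\label{eq:gk}
\gamma_k=\rho^{-k}+\frac1{2\pi i}\oint L'(z)z^{-k}\,dz.
\end{equation}
Schwarz' lemma for a strip, applied to $w\mapsto L(ze^w)$ in $|w|<\theta$, gives
$$
|zL'(z)|\le4/\theta\qquad\text{if }|z|\le e^{-\theta}\text{ or }|\arg z|\ge2\theta.
$$
For $\theta\ge\pi/2$ we integrate over $|z|=e^{-\theta}$, and the last term of
(\ref{eq:gk}) has modulus at most $(8/\pi)e^{k\theta}$. For $\theta<\pi/2$ we
use the arc $|\arg z|\le2\theta$ of this circle and the two rays from its end
points to infinity. The contribution from large circular arcs tends to zero, and
we get the bound
$$
\frac1{2\pi}\cdot\frac4\theta\Bigl(4\theta+\frac2k\Bigr)e^{k\theta}
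<\frac{16}{\pi}e^{k\theta}.
$$
Since $\rho^{-k}\ge e^{10k\theta}>e^{9/2}e^{k\theta}$, we have $\gamma_k>0$.

\medskip
{\it The case $k\theta\le1/2$.} Now $\theta\le1/2$. For
$\zeta\in\C\setminus[1,\infty[$ put
$$
v=\sqrt{(1-\zeta)/\theta},\qquad Z(\zeta)=\zeta\,e^{-3\theta}(1+v)^{-3\theta},
$$
with principal branches. We claim that $Z$ maps $\C_+$ into
$\C_+\cap\Omega_\theta$.

Let $\omega=\arg\zeta\in\,]0,\pi[$. Then $\omega-\pi<\arg(1-\zeta)<0$, hence
$0<-\arg(1+v)<(\pi-\omega)/2$ and
$$
\omega<\arg Z(\zeta)=\omega-3\theta\arg(1+v)<\pi.
$$
If $\Re\zeta\ge1+\theta$, then $|v|\ge1$ and $|\arg v|\ge\pi/4$. This gives
$|\arg(1+v)|\ge\pi/8$ and $\arg Z(\zeta)>3\pi\theta/8>\theta$. Consequently
$\arg Z(\zeta)\le\theta$ forces $\Re\zeta<1+\theta$ and $\omega<\theta$, so
$|\zeta|<(1+\theta)/\cos\theta\le e^{2\theta}$. As $|1+v|\ge1$, we then have
$|Z(\zeta)|<1$. This proves the claim.

For real $\zeta<1$ the number $Z(\zeta)$ has the sign of $\zeta$, and $Z$
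increases from $0$ to $e^{-3\theta}$ on $[0,1[$. Furthermore
$$
Z(e^{-3\theta})\ge e^{-6\theta}(1+\sqrt3)^{-3\theta}>e^{-10\theta}\ge\rho,
$$
so $Z(r)=\rho$ for a unique $r\in\,]0,e^{-3\theta}[$. Thus $G=P\circ Z$ is a
Pick function which is positive on $]0,r[$ and negative on $]-\infty,0[$ and
$]r,1[$. By the exponential representation of Pick functions \cite{ad},
$$
\frac{G'(\zeta)}{G(\zeta)}=\int_{-\infty}^\infty\frac{\eta(x)\,dx}{(x-\zeta)^2},
\qquad \eta(x)=\frac1\pi\arg G(x+i0)\in[0,1].
$$
It follows that $\zeta G'(\zeta)/G(\zeta)=\sum g_j\zeta^j$, where $g_0=1$ and
$$
g_j=r^{-j}-1+j\int_1^\infty\eta(x)x^{-j-1}\,dx,\qquad j\ge1.
$$
With $\kappa=3k\theta\le3/2$ we get
\begin{equation}\label{eq:g}
g_k\ge e^\kappa-1,\qquad g_{k-j}-g_k\le j/k,\quad 1\le j\le k.
\end{equation}
The second inequality is clear for $j=k$, and for $j<k$ its left-hand side is at
most $(k-j)\int_1^\infty(x^{j-k-1}-x^{-k-1})\,dx=j/k$.

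The number $\gamma_k$ is the residue of $z^{-k}P'(z)/P(z)$ at $0$. The
substitution $z=Z(\zeta)$ therefore gives
\begin{equation}\label{eq:conv}
\gamma_k=e^\kappa\sum_{j=0}^ku_jg_{k-j},\qquad\text{where }\
u(\zeta)=(1+v)^\kappa=\sum_{j=0}^\infty u_j\zeta^j.
\end{equation}
Since $\kappa<2$, $u$ is a complete Bernstein function of $1-\zeta$. Hence
$u_j\le0$ for $j\ge1$, and the sums $U_j=u_0+\cdots+u_j$ decrease to $u(1-)=1$.
Differentiation yields
$$
-u'(\zeta)=\frac\kappa2\,\frac{u(\zeta)}{1-\zeta}\Bigl(1-\frac1{1+v}\Bigr).
$$
Here $u(\zeta)/(1-\zeta)=\sum U_j\zeta^j$, and $1/(1+v)$ has non-negative Taylor
coefficients because it is a Stieltjes transform in the variable $1-\zeta$. Thus
$j|u_j|\le\frac\kappa2U_{j-1}$. The sum
$$
S=\sum_{j=1}^kj|u_j|=\sum_{j=0}^{k-1}(U_j-U_k)
$$
therefore satisfies $S\le\frac\kappa2(S+kU_k)$, that is,
$S/k\le U_k\,\kappa/(2-\kappa)$. By (\ref{eq:g}) and (\ref{eq:conv}),
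$$
e^{-\kappa}\gamma_k=U_kg_k-\sum_{j=1}^k|u_j|(g_{k-j}-g_k)
\ge U_kg_k-\frac Sk\ge U_k\Bigl(e^\kappa-\frac2{2-\kappa}\Bigr).
$$
The last factor is non-negative, because $\kappa+\log(1-\kappa/2)$ is concave,
vanishes at $0$ and is positive at $3/2$.
\end{proof}

For parabolic fixed points we need a continuous version, in which the sector is
replaced by the half-strip
$$
S(b,H)=\{s\in\C : \Re s\le b,\ |\Im s|\le H\},\qquad b\in\R,\ H\ge0.
$$

\begin{cor}\label{thm:strip}
Let $-Q$ be typically real in $\C\setminus S(b,H)$, without zeros and with only
one pole $\tau>b$, and let $Q(s)\to0$ for real $s\to\infty$. If $\tau\ge b+10H$,
then $-Q'/Q$ is completely monotonic on $]\tau,\infty[$.
\end{cor}

\begin{proof}
We may assume $b=0$. The function $Q$ is negative on $]0,\tau[$, and it is
positive and strictly decreasing on $]\tau,\infty[$. For large $N$ put
$$
P(z)=Q(N(1-z))-Q(N),\qquad\theta=H/N.
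$$
If $N(1-z)\in S(0,H)$, then $|z|\ge1$ and $|\arg z|\le\theta$. So $P$ is
typically real in $\Omega_\theta$, its only zero is $0$, and its only pole is
$1-\tau/N\le e^{-10\theta}$. By Theorem \ref{thm:key} the derivatives of
$$
-\frac{Q'(s)}{Q(s)-Q(N)}-\frac1{N-s}
=\frac1N\sum_{k=1}^\infty\gamma_k\Bigl(1-\frac sN\Bigr)^{k-1}
$$
alternate in sign on $]\tau,N[$. For $N\to\infty$ the left-hand side converges
to $-Q'/Q$ together with all its derivatives.
\end{proof}

If $Q>0$ and $-Q'/Q$ is completely monotonic on $]\tau,\infty[$, then so is
$Q^\alpha$ for each $\alpha>0$. This follows by induction from
$-(Q^\alpha)'=\alpha(-Q'/Q)Q^\alpha$. By Bernstein's theorem $(Q(s+n))_n$ is
then an infinitely divisible Hausdorff moment sequence for every $s>\tau$.

\section{Iteration of real analytic functions}

In the notation of (\ref{eq:tau}) the sequence (\ref{eq:m}) is
$m_n=Q_\tau(s+n)$, where
$$
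Q_\tau=M\circ F,\qquad M(x)=\frac{x}{1-x/F(\tau)}.
$$
The M\"obius transformation $M$ preserves $\C_+$. We first recall the classical
construction of $F$ at a parabolic point, in order to read off the sign of
$\Im F$.

\begin{lem}\label{thm:local}
Let $\Phi(x)=x-cx^{p+1}+\cdots$ with $c>0$, $p\ge1$. For large $R$ the function
$F$ is bounded and holomorphic in $\C\setminus S(R,R)$, has no zeros and tends
to $0$ at infinity, and $-F$ is typically real there.
\end{lem}

\begin{proof}
The assertion is not affected by a real change of coordinate. After a polynomial
change we have $\Phi(x)=x-x^{p+1}/p+c'x^{2p+1}+O(x^{3p+1})$. In the variable
$w=x^{-p}$ this becomes
$$
w\mapsto w+1+\kappa/w+r(w),\qquad\kappa\in\R,\quad r(w)=O(|w|^{-2}),
$$
with $r$ holomorphic for large $|w|$ and $|\arg w|<2\pi$. Write $F=W^{-1/p}$,
where $W(s)=s+\kappa\log s+u(s)$. Then (\ref{eq:F}) takes the form
$u(s)=u(s+1)+E(s,u(s))$ with
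$$
E(s,u)=\kappa\log(1+1/s)-\frac{\kappa}{s+\kappa\log s+u}-r(s+\kappa\log s+u).
$$
For $|u|\le1$ both $E$ and $\partial E/\partial u$ are $O(|s|^{-3/2})$, and
$\sum_{n\ge0}|s+n|^{-3/2}=O(R^{-1/2})$ uniformly outside $S(R,R)$. For large $R$
the mapping
$$
u\mapsto\sum_{n=0}^\infty E(s+n,u(s+n))
$$
is thus a contraction of the set of holomorphic functions in
$\C\setminus S(R,R)$ which are real on $]R,\infty[$ and bounded by $1$. Its
fixed point gives $F$, up to a real translation of $s$.

By Cauchy's estimate $\Re W'>0$ for $\Re s>2R$, and everywhere we have
$|\Im W(s)-\Im s|\le\pi|\kappa|+1<2R$. Hence $\Im W(s)$ has the sign of $\Im s$
outside $S(2R,2R)$, and the lemma follows with $2R$ in place of $R$.
\end{proof}

{\it Proof of Theorem \ref{thm:a}.}

\medskip
For $q=1$ take $R$ from Lemma \ref{thm:local}. If $\tau\ge11R$, then $Q_\tau$
satisfies the assumptions of Corollary \ref{thm:strip} for the half-strip
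$S(R,R)$. We can therefore use $a_0=F(11R)$.

For $q<1$ choose $R$ such that $K^{-1}$ is univalent in $|z|<q^R$. Then
$P(z)=M(K^{-1}(q^Rz))$ is typically real in the unit disc $\Omega_\pi$. For
$\tau>R$ its only zero is $0$ and its only pole is $q^{\tau-R}$. If
$q^{\tau-R}\le e^{-10\pi}$, Theorem \ref{thm:key} shows that
$Q_\tau(s)=P(q^{s-R})$ satisfies
\begin{equation}\label{eq:att}
-\frac{Q_\tau'(s)}{Q_\tau(s)}=|\log q|\sum_{k=0}^\infty\gamma_kq^{k(s-R)},\qquad s>\tau,
\end{equation}
with $\gamma_k\ge0$. This is a completely monotonic function.\hfill$\square$

\medskip
For rational and entire functions we continue $F$ by Fatou's method of inverse
branches.

\begin{lem}\label{thm:global}
Let $\Phi$ be as in Theorem \ref{thm:b}. Then $b>-\infty$. If $q=1$ and
$H<\infty$, then $-F$ is univalent, typically real and without zeros in
$\C\setminus S(b,H)$. If $q<1$, then $K^{-1}(q^bz)$ is univalent and typically
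real in $\Omega_\theta$, where $\theta=H|\log q|$.
\end{lem}

\begin{proof}
Let $q=1$, and suppose that $F$ is meromorphic in a domain $D$ which contains a
right half-plane and satisfies $D+1\subseteq D$. Then
$\Phi^{\circ n}(F(s))=F(s+n)$ in $D$. (For transcendental $\Phi$ this equation
excludes poles.) It follows that $F(D)$ is a connected subset of the Fatou set,
so $F(D)\subseteq B$ and $A(F(s))=s$. In particular $F$ is univalent and has no
zeros in $D$. If $b=-\infty$, then $F$ and hence $\Phi$ would be M\"obius
transformations.

Assume that $F$ has been continued to the quadrant
$D_n=\{\Re s>b-n,\ \Im s>H\}$, as is the case for $n=0$. For $s\in D_{n+1}$ the
point $F(s+1)$ lies in $B$ and satisfies $\Im A(F(s+1))>H$, so it is not a
singular value. Now $\Phi$ is a covering over the complement of the singular
values, and $D_{n+1}$ is simply connected. Therefore $s\mapsto F(s+1)$ has a
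lift under $\Phi$ which agrees with $F$ in $D_n$. By induction and reflection
$F$ extends to $\C\setminus S(b,H)$.

A univalent function commuting with conjugation can be real or infinite only at
real points. Since $F$ decreases for large real $s$, $-F$ is typically real.

For $q<1$ the same proof applies to $\Phi(K^{-1}(z))=K^{-1}(qz)$, starting from
the disc $|z|<q^b$ and using the sectors
$\{0<|z|<q^{b-n},\ \theta<\arg z<2\pi-\theta\}$ in place of $D_n$.
\end{proof}

We shall repeatedly use that a bounded holomorphic function in a right
half-plane is determined by its values at the large integers.

\begin{lem}\label{thm:landau}
Let $Q$ be bounded and holomorphic in a right half-plane and analytic along
$]\tau,\infty[$, where $\tau\ge-\infty$. If $(Q(s+n))_n$ is a Hausdorff moment
sequence for one $s>\tau$, then $Q$ is completely monotonic on $]\tau,\infty[$
and holomorphic in the half-plane to the right of $\tau$.
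\end{lem}

\begin{proof}
If $\mu$ is the representing measure, then $Q(s+z)=\int_{]0,1]}t^z\,d\mu(t)$ for
$z=1,2,\ldots$, and hence in a half-plane. By Landau's theorem
\cite[p.~58]{wi} a finite abscissa of convergence of the integral is a singular
point. The abscissa is therefore at most $\tau-s$.
\end{proof}

{\it Proof of Theorem \ref{thm:b}.}

\medskip
By (\ref{eq:F}) the function $F$ is one-to-one and without zeros on
$]b_0,\infty[$, so $Q_\tau$ is analytic along $]\tau,\infty[$. Let $I$ be the
set of $\tau>b_0$ for which $Q_\tau$ is completely monotonic on $]\tau,\infty[$.
By Lemma \ref{thm:landau}, $(m_n)_n$ is a Hausdorff moment sequence if and only
if $\tau\in I$. In that case $F=M^{-1}\circ Q_\tau$ is meromorphic to the right
of $\tau$, so $\tau\ge b$.

The set $I$ is non-empty by Theorem \ref{thm:a}. If $\tau\in I$ and
$\tau'>\tau$, then $1/Q_{\tau'}=1/Q_\tau-1/Q_\tau(\tau')$, so
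$$
Q_{\tau'}(s)=\sum_{j=0}^\infty\frac{Q_\tau(s)^{j+1}}{Q_\tau(\tau')^j},\qquad s>\tau'.
$$
Hence $\tau'\in I$, and we put $\tau_0=\inf I$.

Finally let $\tau>b+10H$. For $q=1$, Lemma \ref{thm:global} shows that Corollary
\ref{thm:strip} applies to $Q_\tau$. For $q<1$ it shows that Theorem
\ref{thm:key} applies to $P(z)=M(K^{-1}(q^bz))$, whose pole is
$q^{\tau-b}<e^{-10\theta}$, and we get (\ref{eq:att}) with $R=b$. In both cases
$-Q_\tau'/Q_\tau$ is completely monotonic on $]\tau,\infty[$. Thus $(m_n)_n$ is
infinitely divisible, and $\tau_0\le b+10H$.\hfill$\square$

\medskip
{\it Proof of Corollary \ref{thm:real}.}

\medskip
By symmetry $A$ is real at the real points of $B$, so $H=0$, and $-F$ is a Pick
function by Lemma \ref{thm:global}. Abel's equation gives $A'<0$ on $]0,x_0]$,
so $F$ is analytic and positive along $[A(x_0),\infty[$. Therefore
$F(A(x_0)+z)$ is a Stieltjes transform which is finite at $0$ and vanishes at
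infinity. Its value at $n$ is $\Phi^{\circ n}(x_0)$.\hfill$\square$

\section{Iteration of Pick functions}

Pick functions are stable under composition and limits. Their use for functional
equations of iteration theory is familiar from the work of Epstein \cite{ep}.
Formula (\ref{eq:lim}) is an affine variant of the limit formula in
\cite{bd2},\cite{bd3}, chosen so that the approximants are Pick functions.

\medskip
{\it Proof of Theorem \ref{thm:c}.}

\medskip
(i). Let $f_N(z)$ be the expression under the limit in (\ref{eq:lim}). As $\psi$
maps $[\lambda_{n+1},\infty[$ into $[\lambda_n,\infty[$, $f_N$ is a complete
Bernstein function. The functions $f_N$ map $\C\setminus\,]-\infty,0]$ into
itself and satisfy $f_N(1)=\lambda_1$, so they form a normal family. Any
accumulation point $f$ is a complete Bernstein function.

By the mean value theorem the quotient of two consecutive differences
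$\lambda_{n+1}-\lambda_n$ tends to $1$. For fixed $k\ge1$ we thus have
$$
z_N=\frac{\lambda_{N+k}-\lambda_N}{\lambda_{N+1}-\lambda_N}\to k,\qquad
f_N(z_N)=\lambda_k,
$$
and so $f(k)=\lambda_k$. These values determine $f$, since $1/f$ is bounded for
$\Re z\ge1$. Hence the limit (\ref{eq:lim}) exists. The function $\psi(f(z+1))$
is a complete Bernstein function with the same values, so it equals $f$, and
this also gives $f(0)=\lambda_0$. Finally $1/f(z+1)$ is a Stieltjes transform
which vanishes at infinity and whose measure $\nu$ is carried by $[1,\infty[$.
The density in (\ref{eq:St}) is then increasing.

(ii). Let $G$ be the Stieltjes transform with $G(n)=1/\lambda_{n+1}$, and put
$h(x)=1/\psi(1/x)$, so that $h(0)=0$. The function $G(z)-h(G(z+1))$ is bounded
and holomorphic in a right half-plane and vanishes at the integers, so it is
zero. The Pick function $f(z)=1/G(z-1)$ therefore satisfies $f(z)=\psi(f(z+1))$,
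and this equation makes it meromorphic in $\C$. Its range is dense, and it takes
values in $\C_+$ only at points of $\C_+$. Thus $f(\C_+)$ is dense in $\C_+$.
Since $\psi$ maps this set into itself, $\psi$ is a Pick function.
\hfill$\square$

\medskip
For a germ the Pick function has to be constructed. This is done by uniformizing
all the iterates at the same time.

\begin{lem}\label{thm:unif}
Let $h$ be a real analytic germ with $h(0)=0$, $h'(0)>0$. Assume that there is a
half-disc $U=\{z\in\C_+ : |z|<\varepsilon\}$ such that every germ $h^{\circ n}$
continues to a holomorphic mapping $h_n:U\to\C_+$. Then there is a coordinate
$\chi$ such that $\chi\circ h\circ\chi^{-1}$ extends to a Pick function.
\end{lem}

\begin{proof}
We use the analytic configurations of Weierstrass \cite[\S\S 2, 3]{we}, for
sequences of functions instead of pairs. By a {\it curve} we mean a sequence
$g=(g_n)_{n\ge0}$ of holomorphic mappings from a common connected Riemann surface
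into $\C_+$, not all constant.

Locally every curve can be written $\tilde g\circ k$, where $k$ is holomorphic
and $\tilde g$ is an injective curve on a disc. To see this, choose a local
parameter $t$ in which one component is a constant plus $t^m$. Let $d$ be the
greatest common divisor of all exponents occurring in the $g_n$, and write
$g(t)=\tilde g(t^d)$. If $\tilde g(t)=\tilde g(t')$, then $t'=\omega t$ with
$\omega^{m/d}=1$. For each such $\omega\ne1$ some component of
$\tilde g(\omega t)-\tilde g(t)$ has an isolated zero at $0$, so $\tilde g$ is
injective near $0$. Since $g$ determines the fibres of $k$, the germ of
$\tilde g$ is unique up to a change of parameter.

Let $\mathcal R$ be the set of germs of injective curves modulo change of
parameter, with the parameter discs as charts. It is a Hausdorff space. Indeed,
suppose that two germs $g,g'$ cannot be separated. We can write the same
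component of them as $c+t^m$ and $c+t^{m'}$. The identity theorem then gives
$g(t^{m'})=g'(\omega t^m)$ for some root of unity $\omega$. Injectivity forces
$m=m'$, and the germs are equivalent.

The components of $\mathcal R$ are thus Riemann surfaces, and evaluation gives
holomorphic functions $X_n:\mathcal R\to\C_+$. By the local factorization every
curve $g$ has a canonical holomorphic lift $[g]$ with values in $\mathcal R$. It
satisfies $X_n\circ[g]=g_n$, and $[g\circ k]=[g]\circ k$ for non-constant $k$.

Let $\iota=[(h_n)_n]:U\to\mathcal R$, let $\Sigma$ be the component containing
$\iota(U)$, and let $S=[(X_{n+1})_n]:\Sigma\to\mathcal R$. On a smaller
half-disc $U'$ with $h(U')\subseteq U$ we have $h_{n+1}=h_n\circ h$, and hence
$S\circ\iota=\iota\circ h$. In particular $S(\Sigma)\subseteq\Sigma$.

Since $X_0:\Sigma\to\C_+$ is not constant, there is a universal covering
$\Pi:\C_+\to\Sigma$. We lift $\iota$ to $\chi:U\to\C_+$, and we lift $S$ to
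$\hat h:\C_+\to\C_+$ in such a way that
\begin{equation}\label{eq:conj}
\hat h\circ\chi=\chi\circ h
\end{equation}
at one point of $U'$. By uniqueness of lifts (\ref{eq:conj}) holds throughout
$U'$.

We have $X_0(\Pi(\chi(z)))=z$. Therefore $\chi(z)$ leaves every compact subset
of $\C_+$ when $z$ approaches $]-\varepsilon,\varepsilon[$. By the reflection
principle, applied after a Cayley transformation, $\chi$ continues across this
interval and maps it into $\R\cup\{\infty\}$. Changing $\Pi$ by an automorphism
of $\C_+$ we may assume $\chi(0)=0$. Then $\chi'(0)>0$ because
$\chi(U)\subseteq\C_+$. So $\chi$ is a coordinate, and (\ref{eq:conj}) proves
the lemma.
\end{proof}

{\it Proof of Theorem \ref{thm:d}.}

\medskip
Assume (ii) and put $h=\chi\circ\Phi^{-1}\circ\chi^{-1}$. Theorem \ref{thm:c}
applies to $\psi(x)=1/h(1/x)$ and $\lambda_n=1/\chi(x_n)$ for any positive orbit
starting near $0$. For $p=2$ we treat the negative orbits in the same way, using
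$-h(-x)$. This gives (i).

Assume (i). We may suppose that $\chi$ is the identity, and we put
$h=\Phi^{-1}$. The Stieltjes transform which interpolates the positive orbit
agrees with a translate of $F$ at the large integers, and hence in a half-plane.
So $F$ extends to the lower half-plane and maps it into $\C_+$.

We verify the assumption of Lemma \ref{thm:unif} for a small half-disc $U$. Put
$$
U_1=\Bigl\{z\in U:\arg z<\frac{2\pi}{3p}\Bigr\},\qquad
U_2=\Bigl\{z\in U:\Bigl|\arg z-\frac\pi p\Bigr|<\frac{2\pi}{3p}\Bigr\}.
$$
By the Leau--Fatou flower theorem \cite[\S 10]{mi}, $U_1$ lies in an attracting
petal of $\Phi$ and $U_2$ in an attracting petal of $h$.

In $U_1$ we have $z=F(A(z))$ with $\Im A(z)<0$, and $F(A(z)-n)$ is a
continuation of $h^{\circ n}$ with values in $\C_+$. The $h$-orbits of points of
$U_2$ stay in a small disc about $0$, in which $h$ is univalent and preserves
the upper half-plane. So $h^{\circ n}$ maps $U_2$ into $\C_+$. The two
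continuations agree near $0$, and hence in the sector $U_1\cap U_2$.

For $p=1$ we have $U=U_1\cup U_2$. For $p=2$ the rest of $U$ is covered by the
mirror image of $U_1$ in the imaginary axis, where we use the negative orbit in
the same way. Lemma \ref{thm:unif} now gives (ii).\hfill$\square$

\section{Miscellaneous about orbits and fixed points}

For parabolic cubic polynomials we can decide exactly when the orbit itself is a
moment sequence.

\begin{prop}\label{thm:cubic}
Let $\Phi(x)=x-\alpha x^2+\beta x^3$ satisfy $\Phi'(x)>0$ and $\Phi(x)<x$ on
$]0,x_0]$. The orbit of $x_0$ is a Hausdorff moment sequence if and only if
$\alpha^2\ge3\beta$, and then it is of Stieltjes type.
\end{prop}

\begin{proof}
If $\alpha^2\ge3\beta$, the critical points are real and Corollary
\ref{thm:real} applies. Otherwise $\Phi$ is a diffeomorphism of $\R$, so $F$ is
analytic along all of $\R$ by (\ref{eq:F}). If the orbit were a Hausdorff moment
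sequence, $F$ would be entire by Lemma \ref{thm:landau}, contrary to
$b>-\infty$.
\end{proof}

\begin{rem}{\rm
For $\Phi(x)=x-x^2+\beta x^3+\cdots$ with $\beta>1$, no coordinate makes an
orbit of Stieltjes type. In fact, any conjugate $x+a_2x^2+a_3x^3+\cdots$ of
$\Phi^{-1}$ has $a_3/a_2^2=2-\beta$. A Pick function has non-negative Schwarzian
derivative, so it satisfies $a_3\ge a_2^2$. The assertion follows from Theorem
\ref{thm:d}.}
\end{rem}

\begin{rem}{\rm
Corollary \ref{thm:real} does not require the coefficient condition of
\cite{km}. The polynomial $x-x^3+x^4/4$ has three real critical points, while
its inverse is $x+x^3-x^4/4+\cdots$.

For a Galton--Watson process with offspring generating function $g$, the
survival probabilities form the orbit of $1$ under $\Phi(x)=1-g(1-x)$. Theorem
\ref{thm:a} applies to a tail of this orbit whenever $g$ is analytic at $1$,
$0<g'(1)\le1$ and $g$ is not the identity. If $g'(1)=1$, $g'(0)>0$ and $g'$ is a
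non-constant polynomial with only real zeros, then Corollary \ref{thm:real}
shows that the extinction time is a mixture of geometric distributions.}
\end{rem}

We finally return to the transformation $T$, which is the case $g(x)=x$ of the
following result.

\begin{prop}
Let $g\ne0$ be a complete Bernstein function. The equations
$$
m_n\bigl(g(m_0)+\cdots+g(m_n)\bigr)=1,\qquad n\ge0,
$$
have a unique positive solution. It is of Stieltjes type, and its density is
increasing and convex.
\end{prop}

\begin{proof}
For $c\ge0$ the function $x(c+g(x))$ increases strictly from $0$ to $\infty$, so
the numbers $m_n$ are determined recursively. Put $\lambda_0=0$ and
$\lambda_{n+1}=1/m_n$. Then $\lambda_n=\psi(\lambda_{n+1})$ for the Pick
function $\psi(x)=x-g(1/x)$. Since $\psi(x)<x$ on $]0,\infty[$, the numbers
$\lambda_n$ increase to infinity, and $\psi'(x)\to1$ because $yg'(y)\le g(y)$.
Thus Theorem \ref{thm:c} applies.

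The equation $f(z)=\psi(f(z+1))$ shows that $f$ is real analytic and negative on
$]-1,0[$. The measure $\nu$ of $1/f(z+1)$ is therefore carried by
$\{1\}\cup[2,\infty[$, and the density in (\ref{eq:St}) is convex.
\end{proof}

\end{document}
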